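\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrB{{\mathcal B}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\type{{\mathfrak t}}
\def\Var{\operatorname{Var}}
\def\osc{{\mathrm{osc}}}

\title[Twisted Laplacians in shrinking windows]{Twisted Laplacians and random matrix theory\\ in shrinking windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Monk obtained random matrix number variances for twisted Laplacians and Dirac operators on Weil-Petersson random surfaces, when the genus $g$ tends to infinity before the energy window shrinks. We prove the same GOE, GUE and GSE laws in a joint limit, for windows of width down to $g^{-1/7+\eps}$. For Laplacians this requires discarding the eigenvalues below $1/4$. If they are retained, as in the original statistic, we show that the law holds down to width $1/\log g$ and that this is sharp, including the constant. We also prove a central limit theorem and a variance law for individual surfaces.
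\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bohigas, Giannoni and Schmit \cite{BGS} conjectured that the energy levels of a generic chaotic system fluctuate like the eigenvalues of a large random matrix. For hyperbolic surfaces, the rigorous evidence comes from averages in large genus. Rudnick \cite{Rud} found the number variance of the Gaussian Orthogonal Ensemble (GOE) for Weil-Petersson random surfaces. Marklof and Monk \cite{MM} added a random magnetic flux and spin, and obtained the unitary and symplectic ensembles (GUE and GSE). In the untwisted case, Rudnick and Wigman proved a central limit theorem \cite{RW23} and a statement for individual surfaces \cite{RW25}. For random covers see \cite{Naud,Maoz,Moy}. All these theorems concern an iterated limit: the width $1/L$ of the energy window is frozen while the genus $g$ tends to infinity. The mean level spacing is of order $1/g$, so it is natural to ask how fast $L$ may grow with $g$. That is the subject of this paper.

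We use the ensemble of \cite{MM}. Let $X$ be a closed oriented hyperbolic surface of genus $g\geq2$, drawn from the Weil-Petersson probability measure. For $q\in\NN$ let $U_q$ be the group of $q$th roots of unity, and let $U_\infty$ be the unit circle. Given $X$, draw a character $\chi:H_1(X;\ZZ)\to U_q$ from Haar measure. Expectation and variance are denoted by $\EE_{g,q}$ and $\Var_{g,q}$. The twisted Laplacian $-\Delta_\chi$ has eigenvalues $\lambda_j=\frac14+r_j^2\geq0$, with $r_j\in[0,\infty)\cup i(0,\frac12]$. Those below $\frac14$ are called exceptional. If $h(r)=\int_\RR\hat h(u)e^{iur}du$ with $\hat h\in C_c^\infty(\RR)$ even, the Selberg trace formula reads
\begin{equation}\label{STF}
\sum_jh(r_j)=(g-1)\int_\RR h(r)\,r\tanh(\pi r)\,dr+\sum_\gamma\sum_{p\geq1}\chi(\gamma)^p\frac{\ell_\gamma\hat h(p\ell_\gamma)}{2\sinh(p\ell_\gamma/2)},
\end{equation}
where $\gamma$ runs over primitive oriented closed geodesics.

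Fix $\tau>0$ and an even Schwartz function $f$, and put
\[
h_{L,\tau}(r)=f(L(r-\tau))+f(L(r+\tau)),\qquad \Sigma_q^2(f)=\sigma_q\int_\RR|x|\,|\hat f(x)|^2dx .
\]
Here $\sigma_q=2$ for $q=1,2$, which gives the GOE variance, and $\sigma_q=1$ for $3\leq q\leq\infty$, which gives the GUE variance. For compactly supported $\hat f$, Theorem 1 of \cite{MM} states that the counting function $N_{f,L,\tau}=\sum_jh_{L,\tau}(r_j)$ satisfies
\begin{equation}\label{old}
\lim_{g\to\infty}\Var_{g,q}(N_{f,L,\tau})=\Sigma^2_q(f)+O(L^{-2}\log L).
\end{equation}

The exceptional eigenvalues are far from the window, yet $h_{L,\tau}$ can be exponentially large on them. To remove them, fix a smooth even real function $w$ that vanishes near $0$ and equals $1$ for $|r|\geq\tau/2$, and set
\[
N^w_{f,L,\tau}=\sum_{\lambda_j>1/4}w(r_j)\,h_{L,\tau}(r_j).
\]
If $f$ has compact support and $L$ is large, the factor $w$ has no effect. Our principal result is the following.

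\begin{thm}\label{thm1}
Let $f$ be an even Schwartz function and $\eps>0$. Uniformly in $g\geq2$, $L\geq1$ and $1\leq q\leq\infty$,
\[
\Var_{g,q}(N^w_{f,L,\tau})=\Sigma_q^2(f)+O\Big(\frac1{L^2}+\frac{L^{7+\eps}}g\Big).
\]
In particular, the variance tends to $\Sigma^2_q(f)$ whenever $L\to\infty$ with $L\leq g^{1/7-\eps}$.
\end{thm}

For the statistic in \eqref{old} we can determine the range of validity. Let $\mathcal F$ be the Fr\'echet space of even $f$ with $\hat f$ smooth and supported in $[-1,1]$. Other supports reduce to this one by rescaling $L$.

\begin{thm}\label{thm2}
{\rm(i)} For $f\in\mathcal F$ and $A>0$, uniformly in $g\geq2$, $L\geq1$ and $q$,
\[
\Var_{g,q}(N_{f,L,\tau})=\Sigma^2_q(f)+O\Big(\frac1{L^2}+\frac{e^L}{L^Ag}\Big).
\]
Thus the error is $O(L^{-2})$ for all $L\leq\log g$.

{\rm(ii)} Fix $q$, $\eps>0$ and a sequence $L_g\geq(1+\eps)\log g$. For all $f$ in a residual subset of $\mathcal F$,
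\[
\limsup_{g\to\infty}\Var_{g,q}(N_{f,L_g,\tau})=\infty .
\]
\end{thm}

Part (i) contains \eqref{old}, without the logarithm. The next theorem extends the conclusions of \cite{RW23,RW25} to all twists and to a joint limit. Write $N^{w,\osc}_{f,L,\tau}$ for $N^w_{f,L,\tau}$ minus the Weyl term $(g-1)\int_\RR w(r)h_{L,\tau}(r)\,r\tanh(\pi r)\,dr$.

\begin{thm}\label{thm3}
Let $f$ be a real even Schwartz function, fix $q$, and let $g,L\to\infty$.

{\rm(i)} If $\log L=o(\log g)$, then $N^{w,\osc}_{f,L,\tau}$ converges in distribution to a centred Gaussian of variance $\Sigma_q^2(f)$. The first $k$ moments converge as soon as $L\leq g^{1/(2k+3)-\eps}$.

{\rm(ii)} If $L\leq g^{1/11-\eps}$, then for every fixed compact interval $I\subset[\tau,\infty)$ of positive length,
\[
\frac1{|I|}\int_I\big(N^{w,\osc}_{f,L,t}\big)^2dt\longrightarrow\Sigma_q^2(f)\qquad\text{in mean square.}
\]
\end{thm}

Dirac operators have no exceptional eigenvalues, and for them the range of Theorem \ref{thm1} holds without a cutoff; see Section \ref{secDirac}. Random matrix theory predicts that the variance law of Theorem \ref{thm1} persists for all $L=o(g)$. We do not prove this. The range $g^{1/7}\leq L=o(g)$ remains open, as does the microscopic scale $L\asymp g$.

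We use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, in the form for approximate polynomials due to Magee, Puder and van Handel \cite{MPV}. Hide, Macera and Thomas \cite{HMT} brought it to the Weil-Petersson model to study the spectral gap. Closest to our problem is the work of Kim and Tao \cite{KT}. They apply the method to second moments and prove a Weyl law with a power saving for random covers. They also remark that it permits windows that are polynomially small in the degree of the cover, and announce an adaptation of their bounds to the Weil-Petersson model. The idea that the method reaches polynomial windows is therefore not new here.

Our proof adds three ingredients. First, we expand volume ratios to order $K$ in the range $g\gg K$, whereas the expansions of \cite{HMT} (see also \cite[\S2.3]{He}) need $g\gg K^C$. Second, we show that the average over characters depends only on data that are independent of $g$. Third, we improve the a priori bound required by the method through an induction on the width of the window.

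The paper is organised as follows. Section \ref{secVol} contains the volume expansions, and Section \ref{secFill} uses them to expand moments of counting functions. Section \ref{secMain} proves the main lemmas, ending with an estimate for all cumulants. Theorems \ref{thm1} and \ref{thm3} are deduced in Section \ref{secProof}, and Theorem \ref{thm2} in Section \ref{secExc}. Section \ref{secDirac} treats Dirac operators.

\section{Weil-Petersson volumes}\label{secVol}

In this section $C$ and all implied constants are absolute. We call $m=2g-2+n$ the complexity of $(g,n)$, and write $|\cdot|$ for the sum of the entries of a vector. The volume of the moduli space of genus $g$ surfaces with boundary lengths $x=(x_1,\dots,x_n)$ is
\begin{equation}\label{poly}
V_{g,n}(x)=\sum_{d\in\ZZ_{\geq0}^n}[d]_{g,n}\prod_i\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
The coefficients are symmetric in $d$, vanish for $|d|>3g-3+n$, and satisfy $0\leq[d]_{g,n}\leq[0]_{g,n}=V_{g,n}$. Hence $V_{g,n}\leq V_{g,n}(x)\leq e^{|x|/2}V_{g,n}$. We write $V_g=V_{g,0}$, and set $[d]_{g,n}=0$ if $m\leq0$ or some $d_i<0$. By \cite[Lemma 3.2]{Mir13},
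\begin{equation}\label{ratio}
V_{g,n+1}\asymp mV_{g,n},\qquad V_{g-1,n+2}\leq V_{g,n}\quad(n\geq2).
\end{equation}
By \cite[Theorem 1.2]{MZ}, $V_{g,n}\asymp m^{-3/2}(4\pi^2)^mm!$ for $n\leq3$. Together these give, for all $n$,
\begin{equation}\label{size}
C^{-n-1}m^{-3/2}(4\pi^2)^mm!\leq V_{g,n}\leq C(4\pi^2)^mm!,
\end{equation}
where in the lower bound $g\geq2$.

We need the recursions (Ia), (II) and (III) of \cite[\S2]{MZ}. The first two give
\begin{align}
[1,0,\dots,0]_{g,n}&=V_{g-1,n+2}+6\sum_{\substack{g_1+g_2=g\\I\sqcup I'=\{3,\dots,n\}}}V_{g_1,|I|+2}V_{g_2,|I'|+2}\qquad(n\geq2),\label{R1}\\
4\pi^2mV_{g,n}&=\sum_{l\geq1}c_l\,[l,0,\dots,0]_{g,n+1},\qquad c_l=\frac{2(-1)^{l-1}l\pi^{2l}}{(2l+1)!},\label{R2}
\end{align}
and $\sum c_l=1$. Subtracting (III) at $d+e_1$ from (III) at $d$ gives, with constants $b_l\ll4^{-l}$,
\begin{multline}\label{R3}
[d]_{g,n}-[d+e_1]_{g,n}=\sum_{l\geq0}b_l\bigg(8\sum_{j=2}^n(2d_j+1)\,[d_1+d_j+l-1,(d_i)_{i\neq1,j}]_{g,n-1}\\
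+16\sum_{k_1+k_2=l+d_1-2}\Big([k_1,k_2,d_2,\dots,d_n]_{g-1,n+1}\\
+\sum_{\substack{g_1+g_2=g\\I\sqcup I'=\{2,\dots,n\}}}[k_1,d_I]_{g_1,|I|+1}[k_2,d_{I'}]_{g_2,|I'|+1}\Big)\bigg).
\end{multline}

The following lemma disposes of decompositions with no dominant piece.

\begin{lem}\label{lemTail}
Let $K\geq1$ and $J\geq2K$. Summing over positive integers with $m_1+\dots+m_s=m$ and $m-\max m_b>J$, we have
\[
\sum\frac{m_1!\cdots m_s!}{m!}\leq C^s\Big(\frac{20K}m\Big)^Ke^{-J/10}.
\]
\end{lem}

\begin{proof}
Put $j=m-\max m_b$ and $i=\lceil j/2\rceil\geq K$. The first partial sum of the $m_b$ that reaches $j/2$ lies in $[i,m-i]$. So $i\leq m/2$, and the summand is at most
\[
\binom mi^{-1}\leq(i/m)^i\leq(2j/m)^K2^{-j/2}\leq(20K/m)^Ke^{j/10}2^{-j/2}.
\]
At most $s\binom{j+s}s\leq22^se^{j/10}$ tuples have a given $j$. Now sum over $j>J$, using $\frac12\log2>\frac3{10}$.
\end{proof}

Fix an integer $R$, and consider functions $v$ of the integer $g\geq R$. If
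\[
v(g)=\sum_{j<K}v_j\,(R/g)^j+v_K(g)\,(R/g)^K
\]
with constants $v_0,\dots,v_{K-1}$ and a bounded function $v_K$, we set $|v|_K=\sum_{j<K}|v_j|+\sup|v_K|$. For $K<0$ put $|v|_K=|v|_0$. This is a complete submultiplicative norm, non-decreasing in $K$, and
\begin{equation}\label{shift}
|g^{-\mu}v|_K\leq R^{-\mu}|v|_{K-\mu}\qquad(\mu\in\ZZ_{\geq0}).
\end{equation}
We apply it to
\[
u_{a,n}(d)=\frac{[d]_{g-a,n}}{V_{g-a,n}},\qquad\alpha_{a,n}=\frac{8\pi^2g\,V_{g-a,n}}{V_{g-a,n+1}},\qquad\beta_{a,n}=\frac{V_{g-a-1,n+2}}{V_{g-a,n}},
\]
where $n\geq1$, $n\geq0$ and $n\geq2$ respectively. All three tend to $1$ as $g\to\infty$ \cite{Mir13,MZ}. If $\Delta\geq0$ and $\mu=2\Delta+n-n'\geq0$, then by telescoping
\begin{equation}\label{path}
\frac{V_{g-a-\Delta,n'}}{V_{g-a,n}}=\frac{(8\pi^2g)^{-\mu}}{\alpha_{a,n}\alpha_{a,n+1}}\prod_{i=0}^{\Delta-1}\beta_{a+i,n+2+2i}\prod_{i=n'}^{n+2\Delta+1}\alpha_{a+\Delta,i}.
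\end{equation}
Here $\mu$ is the drop in complexity. There are $\Delta+\mu+4$ factors $\alpha^{\pm1},\beta$, and the two indices of each have sum at most $a+n+3\Delta+1$.

The order of the induction below is that of \cite{MZ,HMT}. The point is the choice of weight $\Psi_K$.

\begin{prop}\label{propVol}
There are absolute constants $B,C_0$ with the following property. Let $\Lambda\geq5$, $R\geq C_0\Lambda$ and $\Psi_K(t)=2^t(1+t/\Lambda)^K$. If $a,n,K\geq0$ and $a+n+5K\leq\Lambda$, then
\[
|\alpha_{a,n}^{\pm1}|_K\leq B,\qquad|\beta_{a,n}|_K\leq B,\qquad|u_{a,n}(d)|_K\leq2\Psi_K(|d|)\leq2\cdot3^{|d|}.
\]
\end{prop}

\begin{proof}
For $K=0$ the bounds hold for all $a+n\leq R/2$, by \eqref{ratio}. This fixes $B\geq2$. Put $J=C_1\Lambda$. We choose $C_1$ large and then $C_0$ large; the constants $C$ below do not depend on $C_0$.

Let $1\leq K\leq\Lambda/5$, assume the result for smaller orders, and let $a+n\leq\Lambda-5K+1$. Suppose $1\leq\mu\leq J+1$ and $\Delta\leq\mu$ in \eqref{path}. All index sums are then at most $\Lambda-5(K-\mu)$ and at most $R/2$. So the induction hypothesis of order $\max(K-\mu,0)$ applies, and \eqref{shift} gives
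\begin{equation}\label{drop}
\Big|\frac{[d']_{g-a-\Delta,n'}}{V_{g-a,n}}\Big|_K\leq(C/R)^\mu\,\Psi_{K-1}(|d'|).
\end{equation}

Apply \eqref{R3} in genus $g-a$, divide by $V_{g-a,n}$, and put $t=|d|$. The first two sums in the bracket have $\mu=1$. By \eqref{drop} their norm is $\ll R^{-1}(t+l+\Lambda)\Psi_{K-1}(t+l)$.

In the splitting sum, consider first the terms in which one piece, say the first, has complexity at most $J$. This set of terms does not depend on $g$. The other piece has drop $\mu=2g_1+|I|\leq J+1$, with $\Delta=g_1$. For given $\mu$ there are at most $\binom{n+\mu}\mu\leq(n+\mu)^\mu/\mu!$ choices of $(g_1,I)$. The first factor is a constant, at most $C^\mu\mu!$ by \eqref{size}, and it vanishes unless $k_1\leq2\mu$. By \eqref{drop}, these terms have total norm at most
\[
2\sum_{\mu=1}^{J+1}(2\mu+1)\Big(\frac{C(n+\mu)}R\Big)^\mu\Psi_{K-1}(t+l)\ll\frac\Lambda R\,\Psi_{K-1}(t+l).
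\]
In the remaining terms we bound brackets by volumes. For each $(k_1,k_2)$, \eqref{size} and Lemma \ref{lemTail}, with $K+3\leq\Lambda$ in place of $K$, bound their sum pointwise by
\[
C^{n+1}g^{3/2}\Big(\frac{20\Lambda}g\Big)^{K+3}e^{-J/10}\leq\Big(\frac{20\Lambda}g\Big)^{K+1}\leq\frac{20\Lambda}R\Big(\frac Rg\Big)^K,
\]
once $C_1$ is large. There are at most $t+l\leq\Psi_{K-1}(t+l)$ pairs $(k_1,k_2)$.

Since $\Psi_{K-1}(t+l)\leq3^l\Psi_{K-1}(t)$, we conclude that
\[
|u_{a,n}(d)-u_{a,n}(d+e_1)|_K\ll\frac1R\sum_l4^{-l}(t+l+\Lambda)\Psi_{K-1}(t+l)\ll\frac\Lambda R\Psi_K(t).
\]
By symmetry the same holds for each coordinate. As $u_{a,n}(0)=1$ and $\sum_{t'<t}\Psi_K(t')\leq\Psi_K(t)$,
\begin{equation}\label{uclose}
|u_{a,n}(d)-1|_K\ll(\Lambda/R)\,\Psi_K(|d|).
\end{equation}

Now let $a+n\leq\Lambda-5K$. By \eqref{R2},
\[
\alpha_{a,n}=\frac{2g}{2g-2a-2+n}\sum_lc_l\,u_{a,n+1}(l,0,\dots,0).
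\]
The first factor is $1+O(\Lambda/R)$ in norm, and $\sum|c_l|3^l<\infty$. So \eqref{uclose} gives $|\alpha_{a,n}-1|_K\ll\Lambda/R$. The splitting sum in \eqref{R1} is estimated exactly as above, again with $\mu=2g_1+|I|$. Hence $|\beta_{a,n}-1|_K\ll\Lambda/R$. For large $C_0$ the factors $O(\Lambda/R)$ here and in \eqref{uclose} are at most $\frac12$. This closes the induction, with $\alpha_{a,n}^{-1}$ bounded by the geometric series.
\end{proof}

Combining the proposition with \eqref{poly} and \eqref{path}, we get, for $\mu=2a-n\geq0$ and $3a+1+5K\leq\Lambda$,
\begin{equation}\label{bigpiece}
\Big|\frac{V_{g-a,n}(x)}{V_g}\Big|_K\leq2B^{a+\mu+4}(8\pi^2R)^{-\mu}e^{|x|}.
\end{equation}
As $g\to\infty$ this ratio tends to $0$ if $\mu>0$, and to $\prod_i\frac{\sinh(x_i/2)}{x_i/2}$ if $\mu=0$.

\section{Filled subsurfaces and moments}\label{secFill}

From now on constants may depend on $k$ and $\eps$, but not on $g$ or $L$. We work with $\rho_j=\sqrt{\lambda_j}$, which is real even for exceptional eigenvalues. For an even Schwartz function $\varphi$, put
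\begin{gather*}
h(r)=\varphi\big(\sqrt{r^2+1/4}\big),\qquad N(\varphi)=\sum_j\varphi(\rho_j),\\
N^\osc(\varphi)=N(\varphi)-(g-1)\int_\RR h(r)\,r\tanh(\pi r)\,dr.
\end{gather*}
Let $\scrB_L$ consist of those $\varphi$ with $\hat\varphi$ supported in $[-L,L]$. The difference between $\sqrt{r^2+1/4}$ and $\pm r$ is bounded on the complex plane. So, by the Paley-Wiener theorem, $\varphi\in\scrB_L$ exactly when $h$ is entire with $\hat h$ smooth and supported in $[-L,L]$. In that case $N^\osc(\varphi)$ is the sum over geodesics in \eqref{STF}. For $L\geq1$ define
\[
\|\varphi\|_L=\sum_{m\in\ZZ}\Big(1+\frac{|m|}L\Big)\sup_{[m/L,(m+1)/L]}|\varphi| .
\]
A bump of height $1$ and width $1/L$ at bounded energy has norm $O(1)$. For $L\leq L'$ we have $\|\varphi\|_L\ll\|\varphi\|_{L'}\ll(L'/L)\|\varphi\|_L$. Moreover
\begin{equation}\label{easy}
\sup|\hat h|\ll\|\varphi\|_L,\qquad\int_\RR|h(r)|\,|r|\,dr\ll\|\varphi\|_L/L .
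\end{equation}

We begin with a crude bound. Put
\[
N^{\rm abs}=\sum_\gamma\sum_{p\ell_\gamma\leq L}\frac{\ell_\gamma}{2\sinh(p\ell_\gamma/2)}.
\]
Each $\gamma$ contributes $O(1+\log_+(1/\ell_\gamma))$. The primitive geodesics of length at most $2\operatorname{arcsinh}1$ are simple and disjoint, so there are $O(g)$ of them. There are $O(ge^L)$ others of length at most $L$ \cite[Lemma 6.6.4]{Buser}. By Mirzakhani's integration formula \cite{Mir07} and \eqref{size}, the short ones have expected length density $O(g^3\ell\,d\ell)$. H\"older's inequality gives
\begin{equation}\label{crude}
\EE_{g,q}\big[(N^{\rm abs})^k\big]\ll(g^3e^L)^k .
\end{equation}

Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a tuple of primitive oriented closed geodesics of length at most $L$, with repetitions allowed, and put $T=kL$. Let $Y$ be a thin neighbourhood of their union, together with all complementary discs and annuli. Its isotopy class depends only on the homotopy classes of the $\gamma_i$. It has at most $k$ components, and every component of $X\setminus Y$ has negative Euler characteristic. Let $m_Y$ be minus the Euler characteristic of $Y$. Let $x=(x_1,\dots,x_n)$ be the lengths of the geodesics homotopic to its boundary circles. Then
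\begin{equation}\label{Ysize}
|x|\leq2T,\qquad m_Y\leq T,\qquad n\leq3T .
\end{equation}
Indeed, the boundary circles are homotopic to paths that use each side of $\bigcup\gamma_i$ at most once. The geodesics cut the non-annular part of $Y$, taken with geodesic boundary, into discs and annuli of total perimeter at most $4T$. The area of each is at most its perimeter, so $2\pi m_Y\leq4T$. Finally, $n\leq m_Y+2k$.

Label the boundary circles of $Y$. The \emph{type} $\type$ is the oriented homeomorphism class of the labelled pair $(Y,\gamma)$. The components of $X\setminus Y$ determine a partition $\pi$ of $\{1,\dots,n\}$ into blocks $b$, and have genera $g_b$. For large $g$, the mapping class group orbits of labelled tuples are classified by $(\type,\pi,(g_b))$, where $\pi$ must make the glued surface connected. Put
\[
\Phi_{\type,\pi}(g,x)=\frac1{V_g}\sum_{(g_b)}\prod_{b\in\pi}V_{g_b,|b|}(x_b).
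\]
The sum is over genera for which the complexities $m_b=2g_b-2+|b|$ are positive and add up to $m=2g-2-m_Y$.

Let $F$ be a function of the type, the partition and the lengths, independent of the labelling and supported on lengths at most $L$. Then for $g>T+1$,
\begin{equation}\label{unfold}
\EE_{g,q}\sum_\gamma F=\sum_{\type,\pi}\int F\,\Phi_{\type,\pi}(g,x)\,dm_\type ,
\end{equation}
with positive measures $m_\type$ that do not depend on $g$ or $\pi$. This is Mirzakhani's unfolding argument \cite{Mir07}, arranged by local types as in Anantharaman and Monk \cite[Theorem 5.7]{AM}. Each orbit unfolds to Teichm\"uller space modulo a stabiliser. By Wolpert's formula, the measure on this quotient is the product of the measures for $Y$, for the components of $X\setminus Y$, and for the gluing lengths and twists. Thus $m_\type$ is $1/n!$ times the Weil-Petersson measure on hyperbolic structures on $Y$ modulo the stabiliser of $\gamma$, with a factor $\ell\,d\ell$ for each distinct boundary geodesic. All quotients are taken as orbifolds.

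\begin{lem}\label{lemLocal}
For integers $p_1,\dots,p_k$, the average of $\prod_i\chi(\gamma_i)^{p_i}$ over $\chi$ depends only on $\type$, $\pi$ and the $p_i$.
\end{lem}

\begin{proof}
Write $\ZZ_q=\ZZ/q\ZZ$ and $\ZZ_\infty=\ZZ$. The average is $1$ if $\sum p_i[\gamma_i]$ vanishes in $H_1(X;\ZZ_q)$, and $0$ otherwise. By the exact sequence of the pair $(X,Y)$, the kernel of $H_1(Y;\ZZ_q)\to H_1(X;\ZZ_q)$ is generated by the classes $\sum_{i\in b}[\partial_iY]$, $b\in\pi$. These do not involve the genera $g_b$.
\end{proof}

For $\varphi_1,\dots,\varphi_k\in\scrB_L$ define
\begin{gather}
F_i(\ell,z)=\sum_{p\geq1}(z^p+z^{-p})\frac{\ell\,\hat h_i(p\ell)}{2\sinh(p\ell/2)},\notag\\
\kappa_k^\infty(\varphi_1,\dots,\varphi_k)=\int_0^\infty\!\!\int_{U_q}\prod_{i=1}^kF_i(\ell,z)\,dz\,\frac{2\sinh^2(\ell/2)}\ell\,d\ell,\label{kinf}
\end{gather}
where $dz$ is Haar probability measure. These are the cumulants of the Poisson process of Mirzakhani and Petri \cite{MP}, marked with independent uniform phases.

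\begin{prop}\label{propMom}
Let $0<\eps\leq1$ and $L\geq L_0(k,\eps)$. Put $K=\lceil L^{1+\eps}\rceil$ and $R=C_2K$, with $C_2$ a large absolute integer. If $\varphi_i\in\scrB_L$ and $\|\varphi_i\|_L\leq1$, then $M(g)=\EE_{g,q}\prod_{i=1}^kN^\osc(\varphi_i)$ satisfies
\[
|M|_K\leq e^{K/2}.
\]
As $g\to\infty$, the joint cumulant of the $N^\osc(\varphi_i)$ tends to $\kappa_k^\infty(\varphi_1,\dots,\varphi_k)$.
\end{prop}

\begin{proof}
We may assume $K\geq10T$. Put $\Lambda=12K$ and $J=2K+4$. We claim that, under \eqref{Ysize},
\begin{equation}\label{Phibound}
|\Phi_{\type,\pi}(\cdot,x)|_K\leq e^{CT\log L}.
\end{equation}
Consider first the terms of $\Phi_{\type,\pi}$ in which the blocks other than a largest one, $b_0$, have total complexity $j\leq J$. They are indexed by a set that is independent of $g\geq R$ and has at most $n(J+1)^n$ elements. The small blocks contribute a constant, at most $C^ne^{|x|/2}(4\pi^2)^jj!$. The large block has genus $g-a$, with drop $\mu=j+m_Y$ and $a=(\mu+|b_0|)/2\leq2K$. Thus \eqref{bigpiece} applies, and each term has norm at most $C^{n+|x|+1}(CJ/R)^j(C/R)^{m_Y}\leq e^{CT}$. By \eqref{size} and Lemma \ref{lemTail}, the other terms sum pointwise to at most
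\[
e^{CT}g^{3/2}\big(20(K+2)/g\big)^{K+2}\leq e^{CT}R^2(R/g)^K .
\]
This proves \eqref{Phibound}.

Let $\pi_0$ be the partition with one block. By \eqref{size}, $\Phi_{\type,\pi_0}(R,x)\geq e^{-CT\log L}$. There are at most $n^n$ partitions, so
\[
\sum_\pi|\Phi_{\type,\pi}(\cdot,x)|_K\leq e^{CT\log L}\,\Phi_{\type,\pi_0}(R,x).
\]
Expand $M(g)$ by \eqref{STF}, and average over $\chi$. Lemma \ref{lemLocal} puts the result in the form \eqref{unfold}, with $F$ independent of $g$. Take norms under the integral, and then read \eqref{unfold} backwards in genus $R$. With \eqref{easy} and \eqref{crude} this yields
\[
|M|_K\ll e^{CT\log L}\,\EE_{R,q}\big[(N^{\rm abs})^k\big]\leq e^{CL\log L}.
\]
For $L\geq L_0$ we obtain $|M|_K\leq e^{K/2}$.

The integrals converge in norm, so we may let $g\to\infty$ under them. Only terms with $\mu=0$ survive, that is, $Y$ is a union of annuli and $\pi=\pi_0$. Then $H_1(Y;\ZZ_q)$ injects into $H_1(X;\ZZ_q)$, so $\chi$ takes independent uniform values on the cores. Each unoriented core has limiting density
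\[
\frac12\,\ell\,\Big(\frac{\sinh(\ell/2)}{\ell/2}\Big)^2d\ell=\frac{2\sinh^2(\ell/2)}\ell\,d\ell .
\]
Group the indices $i$ according to the core on which $\gamma_i$ lies. The limit of $M$ becomes the sum, over partitions of $\{1,\dots,k\}$, of products of the quantities \eqref{kinf}. This is the moment-cumulant formula.
\end{proof}

\section{Main lemmas}\label{secMain}

\begin{lem}\label{lemLimit}
The forms $\kappa_k^\infty$ extend continuously to even Schwartz functions. With $S_i=\sup|\hat h_i|$,
\begin{align*}
\kappa_1^\infty(\varphi_1)&=\one_{q=1}\,\varphi_1(0)+\tfrac14\one_{q\leq2}\,h_1(0)+O(S_1),\\
\kappa_2^\infty(\varphi_1,\varphi_2)&=\sigma_q\int_0^\infty u\,\hat h_1(u)\hat h_2(u)\,du+O(S_1S_2),\\
\kappa_k^\infty(\varphi_1,\dots,\varphi_k)&=O(S_1\cdots S_k)\qquad(k\geq3).
\end{align*}
\end{lem}

\begin{proof}
For $\ell\leq1$ we have $F_i\ll S_i(1+\log(1/\ell))$, and the density in \eqref{kinf} is $O(\ell)$. For $\ell\geq1$, the terms of $F_i$ with $p\geq p_0$ are $O(S_i\ell e^{-p_0\ell/2})$, and the density is $O(e^\ell)$. So all terms with $p_1+\dots+p_k\geq3$ together contribute $O(\prod S_i)$.

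For $k=2$ the term $p_1=p_2=1$ gives the stated integral, because $\int(z+z^{-1})^2dz=2\sigma_q$. For $k=1$, the term $p=1$ survives only if $q=1$, and equals
\[
2\int_0^\infty\hat h_1(\ell)\sinh(\ell/2)\,d\ell=h_1(i/2)-2\int_0^\infty\hat h_1(\ell)e^{-\ell/2}d\ell,
\]
where $h_1(i/2)=\varphi_1(0)$. The term $p=2$ survives only if $q\leq2$, and equals
\[
\int_0^\infty\hat h_1(2\ell)\tanh(\ell/2)\,d\ell=\tfrac14h_1(0)+O(S_1).
\]
The error terms are multilinear in the $\hat h_i$, which gives the continuous extension.
\end{proof}

The next lemma is a variant of the interpolation inequality of Chen, Garza-Vargas and van Handel \cite{CGV}. It uses only finitely many sample points.

\begin{lem}\label{lemPoly}
Let $P$ be a polynomial of degree at most $K$, let $R\geq32K$ be an integer, and put $G=512K^2R$. Suppose $|P(1/g)|\leq A$ for all integers $R\leq g\leq G$. Then $|P(0)|\leq2A$, and $|P(y)-P(0)|\leq AGy$ for $0\leq y\leq1/G$.
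\end{lem}

\begin{proof}
The polynomial $Q(y)=P(y)(1-Ry)^{7K}$ has degree at most $D=8K$. Let $S=|Q(y_0)|$ be its maximum modulus on $[0,1/R]$; we may assume $S>0$. On $[0,\frac1{4R}]$ we have $|P|\leq(4/3)^{7K}S$. Chebyshev's extremal inequality then gives $|P|\leq14^K(4/3)^{7K}S$ on $[0,1/R]$. Since $14(2/3)^7<1$, it follows that $y_0<\frac1{2R}$.

Suppose $y_0\geq1/G$, and take $g=\lceil1/y_0\rceil$, so that $0\leq y_0-1/g\leq y_0^2$. Bernstein's inequality $|Q'(y)|\leq DS\,(y(R^{-1}-y))^{-1/2}$ gives
\[
|Q(y_0)-Q(1/g)|\leq2DSR^{1/2}y_0^{3/2}\leq S/4 .
\]
If $y_0<1/G$, take $g=G$. Markov's inequality $|Q'|\leq2D^2RS=GS/4$ gives the same bound. In both cases $S\leq4A/3$.

For $y\leq1/G$ we have $(1-Ry)^{7K}\geq1-7KRy\geq\frac12$. Hence $|P(y)-Q(y)|\leq14KRSy$. Also $|Q(y)-P(0)|\leq GSy/4$, and the lemma follows.
\end{proof}

In the setting of Proposition \ref{propMom} there is a polynomial $P$ of degree less than $K$, with $P(0)=M(\infty)$, such that
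\[
|M(g)-P(1/g)|\leq e^{K/2}(R/g)^K\leq3R/g\qquad(g\geq3R).
\]
Apply Lemma \ref{lemPoly} with $3R$ in place of $R$. We obtain $G\ll L^{3+3\eps}$ such that, for all $g\geq2$,
\begin{equation}\label{extra}
|M(g)|\ll A,\qquad|M(g)-M(\infty)|\ll\frac{AG}g,\qquad\text{where }A=1+\max_{2\leq g'\leq G}|M(g')| .
\end{equation}
It remains to bound $A$, and this is done on the spectral side. We write $\|\cdot\|_{(k)}=(\EE_{g,q}|\cdot|^k)^{1/k}$.

\begin{lem}\label{lemApriori}
For all $k\geq1$, $\eps>0$, $g\geq2$, $L\geq1$ and $\varphi\in\scrB_L$,
\[
\|N^\osc(\varphi)\|_{(k)}\ll L^{2+\eps}\|\varphi\|_L .
\]
\end{lem}

\begin{proof}
We may assume that $k$ is even. Let $\Theta(L)$ be the supremum of the left side over all $g$, all $q$, and all $\varphi\in\scrB_L$ with $\|\varphi\|_L\leq1$. By \eqref{extra} and \eqref{crude}, $\Theta(L)$ is finite for $L\geq L_0$. Since the spaces $\scrB_L$ increase with $L$, it is bounded on bounded intervals.

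Fix $\omega\in\scrB_1$ with $\omega\geq0$ on $\RR$ and $\omega\geq1$ on $[-1,1]$. For $1\leq L'\leq L$ and $m\geq0$, put
\[
\omega_m(\rho)=\omega(L'(\rho-m/L))+\omega(L'(\rho+m/L)).
\]
Then $\omega_m\in\scrB_{L'}$ and $\|\omega_m\|_{L'}\ll1+m/L$. All the $\rho_j$ are real, so the number of them in $[m/L,(m+1)/L]$ is at most $N(\omega_m)$. By \eqref{easy},
\[
\|N(\omega_m)\|_{(k)}\ll(1+m/L)\big(g/L'+\Theta(L')\big).
\]
Multiply by the supremum of $|\varphi|$ on the interval and sum over $m$. Using \eqref{easy} again for the Weyl term, we get
\[
\|N^\osc(\varphi)\|_{(k)}\ll\big(g/L'+\Theta(L')\big)\|\varphi\|_L .
\]
By \eqref{extra}, only the values $g\leq G$ matter for $\Theta(L)$. Hence for $L\geq L_0$,
\[
\Theta(L)\leq C\big(L^{3+3\eps}/L'+\Theta(L')\big),
\]
with $C$ independent of $L$ and $L'$. Take $L'=L/C_3$, where $C_3\geq2$ and $C_3^2\geq2C$. Induction on the scale gives $\Theta(L)\ll L^{2+3\eps}$, and $\eps$ is arbitrary.
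\end{proof}

Let $\kappa_k^g(\varphi_1,\dots,\varphi_k)$ be the joint cumulant of the $N^\osc(\varphi_i)$ in genus $g$. Put $D=3k+5$ and $\|\varphi\|_L^*=\|\varphi\|_L+L^{-D}\|\varphi^{(D)}\|_L$.

\begin{prop}\label{propMain}
For all $k\geq1$, $\eps>0$, $g\geq2$, $L\geq1$ and even Schwartz functions $\varphi_i$,
\[
\big|\kappa_k^g(\varphi_1,\dots,\varphi_k)-\kappa_k^\infty(\varphi_1,\dots,\varphi_k)\big|\ll\frac{L^{2k+3+\eps}}g\prod_i\|\varphi_i\|^*_L .
\]
If all $\varphi_i\in\scrB_L$, then $\|\cdot\|_L^*$ may be replaced by $\|\cdot\|_L$.
\end{prop}

\begin{proof}
First let $\varphi_i\in\scrB_L$ with $\|\varphi_i\|_L\leq1$. We may assume $L\geq L_0$. By Lemma \ref{lemApriori} and H\"older's inequality, a joint moment of order $j\leq k$ is $O(L^{(2+\eps)j})$. By \eqref{extra}, it differs from its limit by $O(L^{(2+\eps)j}G/g)$. The moment-cumulant formula gives the claim, after renaming $\eps$.

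In general, take an even Schwartz function $\psi$ of integral $1$, with $\hat\psi$ supported in $[-1,1]$ and constant near $0$. Put $\psi_L=L\psi(L\,\cdot)$. Decompose $\varphi=\sum_{s\geq0}\varphi^{[s]}$, where
\[
\varphi^{[0]}=\varphi*\psi_L,\qquad\varphi^{[s]}=\varphi*(\psi_{2^sL}-\psi_{2^{s-1}L})\quad(s\geq1).
\]
The series converges in Schwartz space, and $\varphi^{[s]}\in\scrB_{2^sL}$. For $s\geq1$, the function $\varphi^{[s]}$ is $(2^sL)^{-D}\varphi^{(D)}$ convolved with an $L^1$-normalised dilate of a fixed Schwartz function. Translation by $t$ has norm $O(1+|t|)$ for $\|\cdot\|_L$. Therefore $\|\varphi^{[s]}\|_L\ll2^{-sD}\|\varphi\|_L^*$ for all $s\geq0$.

By Lemma \ref{lemApriori}, $\sum_sN^\osc(\varphi^{[s]})$ converges in $\|\cdot\|_{(k)}$. By Weyl's law on each surface, its sum is $N^\osc(\varphi)$. Expand both cumulants multilinearly. To the term $(s_1,\dots,s_k)$ apply the first case at scale $2^sL$, where $s=\max s_i$. The error is
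\[
\ll g^{-1}(2^sL)^{2k+3+\eps}\prod_i2^{s-s_iD}\|\varphi_i\|_L^* .
\]
This is summable for $\eps\leq1$, since $D>3k+4$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{secProof}

Put $h=wh_{L,\tau}$. Define $\varphi(\rho)=h(\sqrt{\rho^2-1/4})$ for $|\rho|>\frac12$, and $\varphi(\rho)=0$ otherwise. Then $N(\varphi)=N^w_{f,L,\tau}$. The change of variables is smooth on the support of $w$, with bounded derivatives, so $\|\varphi\|_L^*\ll1$. The difference $h-h_{L,\tau}$ is supported in $|r|\leq\tau/2$, where it is $O(L^{-A})$ with all its derivatives. Thus for every $A$,
\begin{equation}\label{hhat}
\hat h(u)=\frac2L\hat f(u/L)\cos(\tau u)+O\big(L^{-A}(1+|u|)^{-A}\big).
\end{equation}
In particular $\sup|\hat h|\ll1/L$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemLimit} and \eqref{hhat},
\begin{equation}\label{limvar}
\kappa_2^\infty(\varphi,\bar\varphi)=2\sigma_q\int_0^\infty x|\hat f(x)|^2\big(1+\cos(2\tau Lx)\big)dx+O(L^{-2})=\Sigma_q^2(f)+O(L^{-2}).
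\end{equation}
The last step is two integrations by parts. Now apply Proposition \ref{propMain} with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $\varphi(0)=h(0)=0$. By Lemma \ref{lemLimit} and Proposition \ref{propMain}, the $k$th cumulant of $N^\osc(\varphi)$ is $O(L^{-k}+L^{2k+3+\eps}/g)$ for every $k\neq2$. With Theorem \ref{thm1}, the method of moments gives (i).

For (ii), write $N_t=N^{w,\osc}_{f,L,t}$. All estimates are uniform for $t\in I$. In the given range, the joint cumulants of $N_t$ and $N_{t'}$ of orders $1$, $3$ and $4$ are $o(1)$. The computation \eqref{limvar}, with $\cos(tu)\cos(t'u)$ in place of $\cos^2(\tau u)$, bounds their covariance by $O((1+L|t-t'|)^{-2})+o(1)$. Hence
\[
\EE_{g,q}\big[(N_t^2-\Sigma_q^2(f))(N_{t'}^2-\Sigma_q^2(f))\big]=O\big((1+L|t-t'|)^{-4}\big)+o(1).
\]
Integrate over $I\times I$.
\end{proof}

\section{Exceptional eigenvalues}\label{secExc}

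\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Now $\varphi(\rho)=h_{L,\tau}(\sqrt{\rho^2-1/4})$ belongs to $\scrB_L$. We have $|f(z)|\ll(1+|z|)^{-A}e^{|\operatorname{Im}z|}$ for every $A$. So real $r$ contribute $O(1)$ to $\|\varphi\|_L$, and imaginary $r$ contribute $O(L^{1-A}e^{L/2})$. Equation \eqref{limvar} still holds. By Proposition \ref{propMain}, the remaining error is $O(L^8(1+L^{2-2A}e^L)/g)$, and $A$ is arbitrary.
\end{proof}

For the lower bound, call an eigenvalue \emph{non-trivial} unless $q=1$ and it is $\lambda_0=0$. Let $\xi$ be a fixed smooth even function supported in $(-\frac12,\frac12)$. The associated $h$ vanishes on $\RR$, so Lemma \ref{lemLimit} and Proposition \ref{propMain} give
\begin{equation}\label{gap}
\EE_{g,q}N(\xi)=\one_{q=1}\,\xi(0)+O(1/g).
\end{equation}
The next lemma shows that small eigenvalues do occur at this rate. In the rest of this section constants may depend on $q$.

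\begin{lem}\label{lemSmall}
Fix $0<\delta<\frac12$. For large $g$, the expected number of non-trivial eigenvalues below $\delta/2$ is $\gg1/g$.
\end{lem}

\begin{proof}
Let $Z$ count the one-holed tori $Y\subset X$ whose geodesic boundary has length less than $1$, and whose lowest Dirichlet eigenvalue, twisted by $\chi|_Y$, is less than $\delta/4$. This eigenvalue is upper semicontinuous in $(Y,\chi|_Y)$. For trivial $\chi|_Y$ it tends to $0$ with the boundary length, as one sees by cutting off the constant function in the collar. The condition therefore holds on an open set of tori times a neighbourhood of the trivial character. Since $\chi|_Y$ is uniform on $U_q^2$, Mirzakhani's formula gives $\EE_{g,q}Z\gg V_{g-1,1}/V_g\gg1/g$.

Geodesics of length less than $1$ are disjoint, and a one-holed torus has no separating simple geodesic in its interior. So for $g\geq3$ the tori have disjoint interiors, and by min-max there are at least $Z$ eigenvalues below $\delta/4$. If $q=1$ and $Z\geq1$, subtracting the mean from one of the test functions also shows that $\lambda_1<\delta/2$. In all cases there are at least $Z/2$ non-trivial eigenvalues below $\delta/2$.
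\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Write $L=L_g$. For each $g$, the standard deviation of $N_{f,L,\tau}$ is a continuous seminorm on $\mathcal F$, by \eqref{crude}. If the assertion fails, the Banach-Steinhaus theorem provides $D_0$ such that
\begin{equation}\label{BS}
\Var_{g,q}(N_{f,L,\tau})^{1/2}\ll\|\hat f\|_{C^{D_0}}\qquad\text{for all $g$ and all $f\in\mathcal F$.}
\end{equation}

Fix a smooth even bump $\psi\geq0$ supported in $[-c,c]$, where $c$ is so small that $\cos(\tau u)\geq\frac12$ there. Let $u_0$ be the largest multiple of $2\pi/\tau$ not exceeding $L-c$, and put
\[
\hat h(u)=\psi(u-u_0)+\psi(u+u_0).
\]
Then $h=h_{L,\tau}$ for the function $f\in\mathcal F$ with $\hat f(x)=L\hat h(Lx)/(2\cos(\tau Lx))$. For this $f$, the right side of \eqref{BS} is $O(L^{D_0+1})$. We also have
\[
h(is)\asymp e^{Ls}\quad(0\leq s\leq\tfrac12),\qquad|h(r)|\ll(1+|r|)^{-A}e^{L|\operatorname{Im}r|}.
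\]

Choose $0<\delta<\frac16$ with $\frac12-\delta>\frac1{2(1+\eps)}$. Let $\varphi$ correspond to $h$, and write $s=(\frac14-\rho^2)_+^{1/2}$. Fix a smooth even cutoff $0\leq\xi\leq1$, equal to $1$ where $s\geq\frac12-2\delta$ and to $0$ where $s\leq\frac12-3\delta$. On a disc of radius $L^{-2}$ around a real $\rho$, the quantity $|\operatorname{Im}r|$ varies by $O(1/L)$. Cauchy's estimate then gives $\|(1-\xi)\varphi\|_L^*\ll L^Ce^{(1/2-2\delta)L}$. The limiting variance for $(1-\xi)\varphi$ is $O(L)$ by Lemma \ref{lemLimit}. So Proposition \ref{propMain} yields
\begin{equation}\label{rest}
\Var_{g,q}\big(N((1-\xi)\varphi)\big)^{1/2}\ll L+L^Ce^{(1/2-2\delta)L}g^{-1/2}.
\end{equation}

The variable $W=N(\xi\varphi)-\one_{q=1}\varphi(0)$ is a sum of non-negative terms over non-trivial eigenvalues. Apply \eqref{gap} to a non-negative cutoff equal to $1$ on the support of $\xi$. It shows that $W\neq0$ has probability $O(1/g)$. By Cauchy-Schwarz, $\Var_{g,q}W\geq\frac12\EE_{g,q}W^2$ for large $g$. An eigenvalue below $\delta/2$ has $s\geq\frac12-\delta$, so Lemma \ref{lemSmall} gives
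\[
(\Var_{g,q}W)^{1/2}\gg e^{(1/2-\delta)L}g^{-1/2}.
\]
Since $g\leq e^{L/(1+\eps)}$, the right side is exponentially large in $L$, and it dominates \eqref{rest}. The standard deviation of $N(\varphi)$ is therefore exponentially large, which contradicts \eqref{BS}.
\end{proof}

\section{Dirac operators and GSE statistics}\label{secDirac}

We follow the set-up of \cite[\S8]{MM}. Let $\overline\Gamma\subset\operatorname{SL}(2,\RR)$ be the preimage of the Fuchsian group of $X$. Let $q$ be even or infinite, and draw $\chi$ uniformly among the characters $\overline\Gamma\to U_q$ with $\chi(-1)=-1$. Let $r_j\geq0$ be the non-negative eigenvalues of the associated Dirac operator, with half of the zero modes included. By \cite[Theorem 1]{BS}, formula \eqref{STF} holds with $\coth$ in place of $\tanh$, where $\chi(\gamma)$ is the value of $\chi$ on a representative of $\gamma$ with positive trace. For $q=2$ all multiplicities are even, so we set
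\[
N^q_{f,L,\tau}=\tfrac12\sum_jh_{L,\tau}(r_j)\quad(q=2),\qquad N^q_{f,L,\tau}=\sum_jh_{L,\tau}(r_j)\quad(q\geq4).
\]

\begin{thm}\label{thmDirac}
Let $f$ be an even Schwartz function and $\eps>0$. Uniformly in $g\geq2$ and $L\geq1$,
\[
\Var_{g,q}(N^q_{f,L,\tau})=\tilde\sigma_q\int_\RR|x|\,|\hat f(x)|^2dx+O\Big(\frac1{L^2}+\frac{L^{7+\eps}}g\Big),
\]
where $\tilde\sigma_2=\frac12$ (GSE) and $\tilde\sigma_q=1$ for $q\geq4$ (GUE).
\end{thm}

\begin{proof}
We first check Lemma \ref{lemLocal}. Let $SX$ be the unit tangent bundle and $\zeta$ the class of a fibre. Then $\overline\Gamma=\pi_1(SX)/\langle\zeta^2\rangle$, and $\zeta$ maps to $-1$. The tangent lift $\dot\gamma$ of a closed geodesic maps to the representative of positive trace, because that representative lies on a one-parameter subgroup. So $\chi$ is uniform among the characters $H_1(SX;\ZZ)\to U_q$ that send $\zeta$ to $-1$.

Over a component of $X\setminus Y$, the only relation between the tangent lifts of the boundary circles and the fibre is the Poincar\'e-Hopf relation. It says that the sum of the lifts is $\pm m_b\zeta$, and $m_b\equiv|b|\bmod2$. By Mayer-Vietoris, the restriction of $\chi$ to $H_1(SY;\ZZ)$ is thus uniform among the characters that send all fibres to $-1$ and satisfy
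\[
\prod_{i\in b}\chi(\dot\partial_iY)=(-1)^{|b|}\qquad(b\in\pi).
\]
The classes $[\dot\gamma_i]$ do not change as the hyperbolic structure varies. Hence the average of $\prod\chi(\gamma_i)^{p_i}$ depends only on $\type$, $\pi$ and the $p_i$. If $Y$ is a union of annuli and $\pi=\pi_0$, the constraint holds automatically. The values on the cores are then independent and uniform, so the limiting cumulants are again \eqref{kinf}.

The $r_j$ are real, so in Sections \ref{secFill} and \ref{secMain} we may take $\rho_j=r_j$ and $\varphi=h$. The Weyl term is still $O(g\|\varphi\|_L/L)$, because $r\coth(\pi r)\ll1+|r|$. Lemma \ref{lemApriori}, and the case $k=2$ of Lemma \ref{lemLimit} and Proposition \ref{propMain}, now hold with the same proofs. Since $\|h_{L,\tau}\|_L^*\ll1$, the computation \eqref{limvar} shows that $\sum_jh_{L,\tau}(r_j)$ has variance $\Sigma^2_q(f)+O(L^{-2}+L^{7+\eps}/g)$. For $q=2$, the factor $\frac12$ in $N^q_{f,L,\tau}$ divides this by $4$.
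\end{proof}

\end{document}
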